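\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}

\title[The Mashreghi--Ransford constant for every growth rate]{The best constant in the Mashreghi--Ransford inequality for every growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that both binomial transforms $b_n$ and $c_n$ of a complex sequence $a_n$ are $O(\beta^n)$, where $\beta>1$, and let $\alpha=\sqrt{\beta^2-1}$. The Mashreghi--Ransford inequality bounds $\limsup|a_n|/\alpha^n$ by a constant times the geometric mean of $\limsup|b_n|/\beta^n$ and $\limsup|c_n|/\beta^n$. Bouthat recently found that the best constant independent of $\beta$ is $2/\sqrt3$. We determine the best constant $\kappa(\beta)$ for each $\beta$. Write $1/\beta=\cos\phi$. If $\phi/\pi$ is irrational, then $\kappa(\beta)$ is the product of $j^2/(j^2-1)$ over the odd $j\geq3$ with $\cos j\phi>\cos\phi$. If $\phi/\pi$ is rational, there is one more explicit factor, whose form depends on the parity of the denominator. In particular, $2/\sqrt3$ is optimal only for $\beta=2$. The proof combines an extremal problem on roots of unity with the conformal mapping of a ring bounded by two regular polygons.
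\end{abstract}
\maketitle

\section{Introduction}

The binomial transforms of a complex sequence $(a_n)_{n\geq0}$ are
\[
 b_n=\sum_{\ell=0}^n\binom n\ell a_\ell,\qquad c_n=\sum_{\ell=0}^n\binom n\ell(-1)^{n-\ell}a_\ell .
\]
Fix $\beta>1$ and let $\alpha=\sqrt{\beta^2-1}$. We call $(a_n)$ \emph{admissible} if $b_n,c_n=O(\beta^n)$, and we then write
\[
 A=\limsup_{n\to\infty}\frac{|a_n|}{\alpha^n},\qquad
 B=\limsup_{n\to\infty}\frac{|b_n|}{\beta^n},\qquad
 C=\limsup_{n\to\infty}\frac{|c_n|}{\beta^n}.
\]
Chalendar, Kellay and Ransford \cite{CKR} showed that admissible sequences are $O(\alpha^n\log n)$ and conjectured that the logarithm is unnecessary. Mashreghi and Ransford \cite{MR} confirmed this in the form $A\leq2\sqrt{BC}$. Let $\kappa(\beta)$ be the least constant such that
\begin{equation}\label{eq:MR}
 A\leq\kappa(\beta)\sqrt{BC}
\end{equation}
for all admissible sequences. An example in \cite{MR} shows that $\kappa(2)\geq2/\sqrt3$, and Bouthat \cite{Bo} proved that $\kappa(\beta)\leq2/\sqrt3$ for all $\beta$. This determines $\kappa(\beta)$ at the single point $\beta=2$.

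We compute it for every $\beta$. The answer is a partial Wallis product, and it depends on the arithmetic of an angle.

\begin{theorem}\label{thm:main}
Let $\beta>1$, let $\phi=\arccos(1/\beta)\in(0,\pi/2)$, and put
\[
 \rho=\prod_{\substack{j\geq3\ \mathrm{odd}\\ \cos j\phi>\cos\phi}}\frac{j^2}{j^2-1}.
\]
If $\phi/\pi$ is rational, write it as $k/m$ in lowest terms. Then
\[
 \kappa(\beta)=\begin{cases}
 \rho&\text{if $\phi/\pi$ is irrational},\\[4pt]
 \rho\,\sec\dfrac{\pi}{2m}&\text{if $m$ is odd},\\[8pt]
 \rho\,\sqrt{\dfrac{2m}{\pi}\tan\dfrac{\pi}{2m}}&\text{if $m$ is even}.
 \end{cases}
\]
In the first two cases, some real sequence with $B=C=1$ gives equality in \eqref{eq:MR}. In the third case, \eqref{eq:MR} is strict whenever $BC>0$.
\end{theorem}

For example, $\rho=1$ when $\phi=\pi/m$. Taking $m=3$ recovers $\kappa(2)=2/\sqrt3$, and taking $m=4$ gives
\[
 \kappa(\sqrt2)=\sqrt{8(\sqrt2-1)/\pi}=1.0270\ldots.
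\]
The formula also shows how exceptional the value $\beta=2$ is.

\begin{cor}\label{cor:main}
The function $\kappa$ has the following properties.
\begin{enumerate}
\item For $\beta\neq2$ we have $1<\kappa(\beta)\leq2-2/\sqrt5=1.1055\ldots$, with equality only for $\beta=1+\sqrt5$.
\item It tends to $1$ as $\beta\to1$, and to $8\sqrt\pi/\Gamma(1/4)^2=1.0787\ldots$ as $\beta\to\infty$.
\item It is continuous at $\beta$ if and only if $\phi/\pi$ is irrational. It is strictly increasing once the points with $m$ odd are removed.
\end{enumerate}
\end{cor}

We shall in fact find the best bound for $A$ under any prescribed bounds on $B$ and $C$; see Theorem~\ref{thm:BC}.

Section~\ref{sec:norm} fixes notation. Section~\ref{sec:old} goes through the argument of \cite{MR,Bo}, this time keeping track of phases, and reduces the problem to the behavior of one bounded function on a sector. In Section~\ref{sec:edge} we find the exact constraint on the boundary values of this function, which is given by a disc or a regular polygon. Section~\ref{sec:interp} carries the constraint to the axis of the sector. Section~\ref{sec:proof} constructs extremal sequences and completes the proofs.

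\section{Real sequences and generating functions}\label{sec:norm}

The reduction and the notation in this section are taken from \cite{Bo}. Suppose that $0<A\leq\infty$, and choose a subsequence along which $|a_n|/\alpha^n\to A$ and $a_n/|a_n|$ has a limit $\omega$. Passing from $a_n$ to $\Re(\overline\omega a_n)$ preserves $A$ and does not increase $B$ or $C$. It is therefore enough to consider real sequences, and we do so from now on.

Put $p=\sin\phi=\alpha/\beta$, $q=\cos\phi=1/\beta$ and $\delta=\pi/2-\phi$. To an admissible sequence we attach
\[
 x_n=a_n/\alpha^n,\qquad y_n=b_n/\beta^n,\qquad z_n=(-1)^nc_n/\beta^n .
\]
Replacing $a_n$ by $(-1)^na_n$ interchanges $(y_n)$ and $(z_n)$. Let $F$, $G$, $H$ be the exponential generating functions of $(x_n)$, $(y_n)$, $(z_n)$, and let $M$ be a bound for all $|y_n|$ and $|z_n|$. Then $|G(w)|,|H(w)|\leq Me^{|w|}$, and
\begin{equation}\label{eq:EGF}
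 G(w)=e^{qw}F(pw),\qquad H(w)=e^{qw}F(-pw).
\end{equation}
Hence $F$ is entire and
\begin{equation}\label{eq:Fgrowth}
 |F(w)|\leq M\exp\bigl((|w|-q|\Re w|)/p\bigr).
\end{equation}
Finally, let
\[
 \Psi(w)=2e^{-w}F(-iw).
\]
Since $pe^{\pm i\delta}+qe^{\mp i\phi}=1$, it follows from \eqref{eq:EGF} that, for $t>0$,
\begin{equation}\label{eq:boundary}
 \Psi(pte^{i\delta})=2e^{-t}G(te^{-i\phi}),\qquad \Psi(pte^{-i\delta})=2e^{-t}H(te^{i\phi}).
\end{equation}

\section{The earlier argument}\label{sec:old}

The first lemma is essentially the sector estimate of \cite[Section~4]{Bo}. The second is the saddle-point step of \cite{MR}, stated as an asymptotic formula instead of an inequality.

\begin{lemma}\label{lem:sector}
We have $|\Psi(w)|\leq2M$ for $|\arg w|\leq\delta$. If $\cos\theta<\cos\phi$, then $G(te^{i\theta})$ and $H(te^{i\theta})$ are $o(e^t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
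The function $\Psi$ has exponential type, and \eqref{eq:boundary} bounds it by $2M$ on the sides of a sector of opening $2\delta<\pi$. The Phragm\'en--Lindel\"of theorem \cite[Theorem~1.4.2]{Boas} gives the first assertion. Together with $F(\overline w)=\overline{F(w)}$ and \eqref{eq:Fgrowth}, this yields
\begin{equation}\label{eq:Ftwo}
 |F(w)|\leq\begin{cases}Me^{|\Im w|}&\text{if }|\Re w|\leq q|w|,\\ Me^{p|w|}&\text{if }|\Re w|\geq q|w|.\end{cases}
\end{equation}
By \eqref{eq:EGF}, $|G(te^{\pm i\theta})|$ and $|H(te^{\pm i\theta})|$ are therefore at most $Me^{t\cos(\theta-\phi)}$ for $\phi\leq\theta\leq\pi-\phi$, and at most $Me^{t(p^2-q^2)}$ for $\pi-\phi\leq\theta\leq\pi$.
\end{proof}

\begin{lemma}\label{lem:saddle}
As $n\to\infty$, we have $x_n=\Re\bigl(i^n\Psi(n)\bigr)+o(1)$.
\end{lemma}

\begin{proof}
The function
\[
 Q_n(\theta)=\frac{n!}{2\pi n^n}\exp(ne^{i\theta}-in\theta)
\]
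has integral $1$ over $[-\pi,\pi]$, and $|Q_n(\theta)|=O(\sqrt n\,e^{-n(1-\cos\theta)})$ by Stirling's formula. In Cauchy's formula for $x_n$ on the circle $|w|=n$, the upper and lower semicircles make conjugate contributions. Writing $w=-ine^{i\theta}$ on the lower one, we get
\[
 x_n=\Re\Bigl(i^n\int_{-\pi/2}^{\pi/2}\Psi(ne^{i\theta})Q_n(\theta)\dd\theta\Bigr).
\]
By \eqref{eq:Ftwo}, the range $|\theta|\geq\delta$ contributes $O(\sqrt n\,e^{-(1-p)n})$. For $|\theta|\leq\delta$, the Schwarz lemma applied to $\Psi(ne^s)-\Psi(n)$ on $|s|\leq\delta$ gives $|\Psi(ne^{i\theta})-\Psi(n)|\leq4M|\theta|/\delta$. It remains to note that $\int_{-\delta}^\delta Q_n\to1$ and $\int_{-\delta}^{\delta}|\theta Q_n|=O(n^{-1/2})$.
\end{proof}

By \eqref{eq:boundary}, $|\Psi|$ is asymptotically at most $2B$ on one side of the sector and $2C$ on the other. This leads to the constant $2$ of \cite{MR}. Bouthat divides both bounds by $\sqrt3$, using the decay of $G$ and $H$ in the direction $3\phi$. We shall use the decay in all directions, and we shall control the argument of $\Psi$ as well as its modulus.

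\section{The exact boundary estimate}\label{sec:edge}

Let $\T_\phi$ be the closed subgroup of $\mathbb R/2\pi\Z$ generated by $\phi$ and $\pi$. It is the whole circle if $\phi/\pi$ is irrational. If $\phi/\pi=k/m$, it consists of the $2m$ multiples of
\[
 h=\pi/m .
\]
Let $\sigma$ be its Haar probability measure, and write $\widehat f(j)=\int f(u)e^{-iju}\dd\sigma(u)$. Let $\cF$ be the class of real measurable functions on $\T_\phi$ such that
\[
 |f|\leq1,\qquad f(u+\pi)=-f(u),\qquad \widehat f(j)=0\ \text{ whenever }\cos j\phi<\cos\phi .
\]
Define
\[
 K=\{2\widehat f(1):f\in\cF\},\qquad J=\{j\in\Z:\ j\text{ odd},\ \cos j\phi>\cos\phi\}.
\]
The set $K$ is convex, and it is invariant under conjugation and under rotation by elements of $\T_\phi$. The next lemma replaces Bouthat's third-harmonic estimate and, like it, averages the coefficients against Poisson weights.

\begin{lemma}\label{lem:edge}
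Let $D>0$, let $(s_n)$ be a real sequence with $\limsup|s_n|\leq D$, and let $E(w)=\sum s_nw^n/n!$. Suppose that $E(te^{i\theta})=o(e^t)$ whenever $\cos\theta<\cos\phi$. Then all cluster values of $2e^{-t}E(te^{\pm i\phi})$ as $t\to\infty$ lie in $DK$.
\end{lemma}

\begin{proof}
With $[u]$ denoting the unit mass at $u$, consider the measures
\[
 \sigma_t=e^{-t}\sum_{n\geq0}\frac{t^n}{n!}\,\frac{[n\phi]+[n\phi+\pi]}2,\qquad
 \mu_t=e^{-t}\sum_{n\geq0}s_n\frac{t^n}{n!}\,\frac{[n\phi]-[n\phi+\pi]}2 .
\]
The $j$th Fourier coefficient of $\sigma_t$ is $0$ for odd $j$ and $\exp(t(e^{-ij\phi}-1))$ for even $j$. Its limit is $1$ if $e^{iju}$ is trivial on $\T_\phi$, and $0$ otherwise. Thus $\sigma_t\to\sigma$ weak-$*$. For continuous $\chi$ we have $|\int\chi\dd\mu_t|\leq D\int|\chi|\dd\sigma_t+o(1)$. So every weak-$*$ cluster point of $(\mu_t)$ has the form $Df\sigma$, with $f$ real, $|f|\leq1$ and $f(u+\pi)=-f(u)$.

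For odd $j$, the $j$th Fourier coefficient of $\mu_t$ is $e^{-t}E(te^{-ij\phi})$. The hypothesis therefore gives $f\in\cF$, and taking $j=1$ proves the assertion for the minus sign. The other follows by conjugation.
\end{proof}

We now identify $K$.

\begin{prop}\label{prop:K}
If $\phi/\pi$ is irrational, then $K=\{|\zeta|\leq\rho\}$. If $\phi/\pi=k/m$ in lowest terms, then $K$ is the regular $2m$-gon
\begin{equation}\label{eq:polygon}
 \bigl\{\zeta:\ \Re\bigl(\zeta e^{i(n+(k-1)/2)h}\bigr)\leq\rho\ \text{ for all }n\in\Z\bigr\}.
\end{equation}
\end{prop}

Both inclusions will come from one factorization of $\xi^m+1$. Its proof is the standard proof of the $q$-binomial theorem. Related positivity results for polynomials with zeros on the unit circle appear in \cite{EG}, and also in the solution of Tur\'an's problem on the circle \cite{IGR,Iv}, where irrational parameters are likewise reached through rational ones.

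\begin{lemma}\label{lem:positive}
For coprime integers $1\leq k<m$ and $h=\pi/m$, let
\[
 \Lambda_k=\{\lambda:\lambda^m=-1,\ \Re\lambda^k>\cos kh\},\qquad W_k(\xi)=\prod_{\lambda\in\Lambda_k}(\xi-\lambda).
\]
Then $W_k$ has degree $k-1$ and positive coefficients. Moreover,
\[
 \xi^m+1=(\xi-e^{ih})(\xi-e^{-ih})W_k(\xi)W_{m-k}(\xi),
\]
and $\Lambda_{m-k}=\{\lambda:\lambda^m=-1,\ \Re\lambda^k<\cos kh\}$.
\end{lemma}

\begin{proof}
The last assertion holds because $\lambda^{m-k}=-\overline\lambda{}^{\,k}$. Choose an integer $k^*$ with $kk^*\equiv1\pmod m$, and put $\gamma=k^*h$ and $\eta=e^{2i\gamma}$, so that $\eta^k=e^{2ih}$. The roots of $\xi^m+1$ are $\lambda_l=e^{ih}\eta^{-l}$ for $0\leq l<m$, and
\[
 \Re\lambda_l^k-\cos kh=2\sin(lh)\sin((k-l)h).
\]
Hence $\Lambda_k=\{\lambda_1,\dots,\lambda_{k-1}\}$ and $\Lambda_{m-k}=\{\lambda_{k+1},\dots,\lambda_{m-1}\}$, while $\lambda_0=e^{ih}$ and $\lambda_k=e^{-ih}$. This gives the degree and the factorization. It also gives
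\[
 (\eta\xi-e^{ih})W_k(\eta\xi)=e^{2ih}(\xi-e^{-ih})W_k(\xi).
\]
Writing $W_k(\xi)=\sum w_j\xi^j$ and comparing coefficients, we find
\[
 w_j\sin(j\gamma)=w_{j-1}\sin(j\gamma-h)\qquad(1\leq j\leq k-1).
\]
For these $j$ we have $jk^*\not\equiv0,1\pmod m$. So $j\gamma-h$ and $j\gamma$ are consecutive multiples of $h$, neither of which is a multiple of $\pi$, and their sines have the same sign. Since $w_{k-1}=1$, all the $w_j$ are positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Suppose first that $\phi=kh$. A function on $\T_\phi$ with $f(u+\pi)=-f(u)$ has the expansion
\[
 f(nh)=\sum_{\lambda^m=-1}f_\lambda\lambda^n,\qquad f_\lambda=\frac1m\sum_{n=0}^{m-1}f(nh)\lambda^{-n},
\]
where $f_\lambda=\widehat f(j)$ for $\lambda=e^{ijh}$. The spectral condition defining $\cF$ says that $f_\lambda=0$ on $\Lambda_{m-k}$. Thus, for $f\in\cF$ and $\zeta=2\widehat f(1)$,
\begin{equation}\label{eq:quadrature}
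 \sum_{j=0}^{k-1}w_jf((n+j)h)=\Re\bigl(\zeta e^{inh}W_k(e^{ih})\bigr)\qquad(n\in\Z).
\end{equation}
The left side is at most $W_k(1)$, since $w_j>0$. The zeros of $W_k$ are unimodular, so $w_j=w_{k-1-j}$, and therefore
\[
 e^{-i(k-1)h/2}W_k(e^{ih})=\sum_jw_j\cos\bigl((j-\tfrac{k-1}2)h\bigr)>0.
\]
Hence $K$ is contained in the polygon $P$ obtained from \eqref{eq:polygon} on replacing $\rho$ by $r=W_k(1)/|W_k(e^{ih})|$.

For the reverse inclusion, write $W_{m-k}(\xi)=\sum v_j\xi^j$, with $v_j=0$ for $j\geq m-k$. Define
\[
 f(nh)=-1+\frac{2(v_0+\dots+v_n)}{W_{m-k}(1)}\qquad(0\leq n<m),
\]
and extend by $f(u+\pi)=-f(u)$. Then $|f|\leq1$ and $f(-h)=-1$. Thus $f(nh)-f((n-1)h)=2v_n/W_{m-k}(1)$ for $0\leq n<m$, which gives
\[
 m(1-\overline\lambda)f_\lambda=2W_{m-k}(\overline\lambda)/W_{m-k}(1).
\]
This vanishes on $\Lambda_{m-k}$, so $f\in\cF$. Now $f(nh)=1$ for $m-k-1\leq n\leq m-1$. So \eqref{eq:quadrature} equals $W_k(1)$ for two consecutive values of $n$, and $2\widehat f(1)$ is a vertex of $P$. By rotation invariance and convexity, $K=P$.

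The elements of $\Lambda_k$ are the $e^{ijh}$ with $j\in J$ and $0<j<2m$. Using $|W_k(e^{ih})|^2=W_k(e^{ih})W_k(e^{-ih})$ and Euler's product for the sine, we obtain
\begin{align*}
 \frac1{r^2}&=\prod_{\substack{j\in J\\0<j<2m}}\frac{\sin((j-1)h/2)\sin((j+1)h/2)}{\sin^2(jh/2)}\\
 &=\prod_{\substack{j\in J\\0<j<2m}}\prod_{l\in\Z}\Bigl(1-\frac1{(j+2lm)^2}\Bigr)=\prod_{j\in J}\Bigl(1-\frac1{j^2}\Bigr)=\frac1{\rho^2}.
\end{align*}
This finishes the rational case.

Now let $\phi/\pi$ be irrational. Choose $\phi_\nu=\pi k_\nu/m_\nu\to\phi$ in lowest terms, and mark the corresponding objects with the index $\nu$. Then $m_\nu\to\infty$. For each $j\neq\pm1$, the number $\cos j\phi-\cos\phi$ is nonzero, and $\cos j\phi_\nu-\cos\phi_\nu$ eventually has the same sign. In particular, $\rho_\nu\to\rho$ by dominated convergence.

Let $g$ be a Fej\'er mean of some $f\in\cF$. For large $\nu$, the restriction of $g$ to $\T_{\phi_\nu}$ belongs to $\cF_\nu$ and has first Fourier coefficient $\widehat g(1)$. Hence $2|\widehat g(1)|\leq\rho_\nu\sec(\pi/2m_\nu)$. Letting $\nu$, and then the order of the mean, tend to infinity gives $2|\widehat f(1)|\leq\rho$.

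Conversely, choose $f_\nu\in\cF_\nu$ with $2\widehat f_\nu(1)=\rho_\nu$. Since $\sigma_\nu\to\sigma$ weak-$*$, any cluster point of $(f_\nu\sigma_\nu)$ has the form $f\sigma$ with $f\in\cF$ and $2\widehat f(1)=\rho$. Rotation invariance and convexity show that $K$ is the whole disc.
\end{proof}

\section{An interpolation argument}\label{sec:interp}

The boundary values of $\Psi$ are asymptotically confined to two dilates of $K$, and we need the resulting constraint on the real axis. For discs this is the two-constants estimate used in \cite{MR,Bo}. For polygons it is a problem of complex interpolation between real norms, a subject studied in general in \cite{BCKR}. In the plane it can be solved by conformal mapping.

In this section $B$ and $C$ are arbitrary positive numbers. For $B>C$, let $\Phi$ map an annulus $e^{-L}<|\xi|<e^L$ conformally onto the ring
\[
 \Omega=\operatorname{int}(BK)\setminus CK,
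\]
with the outer circle going to $\partial(BK)$. It extends to a homeomorphism of the closures. Let $K(B,C)$ be the compact set bounded by the Jordan curve $\Phi(\{|\xi|=1\})$. Equivalently, $K(B,C)=\{U\leq1/2\}$, where
\[
 U=\frac{L+\log|\Phi^{-1}|}{2L}\ \text{ on }\overline\Omega,\qquad U=0\ \text{ on }CK.
\]
The function $U$ is continuous on $BK$ and subharmonic in its interior. As the solution of a Dirichlet problem, it has all the symmetries of $K$. We complete the definition by $K(C,B)=K(B,C)$ and $K(B,B)=BK$, and we put
\[
 \cM(B,C)=\max_{\zeta\in K(B,C)}\max\{|\Re\zeta|,|\Im\zeta|\}.
\]

\begin{lemma}\label{lem:strip}
Let $g$ be bounded and continuous on $|\Im s|\leq\delta$ and holomorphic inside. Suppose that, as $s\to+\infty$ through real values, the cluster values of $g(s+i\delta)$ lie in $BK$ and those of $g(s-i\delta)$ lie in $CK$. Then the cluster values of $g(s)$ lie in $K(B,C)$.
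\end{lemma}

\begin{proof}
Passing to $\overline{g(\overline s)}$ if necessary, we may assume that $B\geq C$. Since $g$ is the Poisson integral of its boundary values and $BK$ is convex, the distance from $g(s)$ to $BK$ tends to $0$ as $\Re s\to+\infty$, uniformly in the strip. This settles the case $B=C$.

Let $B>C$ and $0<\tau<1$. Then $\tau g$ maps some half-strip $\Re s\geq s_0$ into $\operatorname{int}(BK)$, and it maps the lower side of this half-strip into $CK$. So $U(\tau g)$ is subharmonic there, is at most $1$, and vanishes on the lower side. The harmonic measure of that side tends to $1/2$ along the real axis, whence $\limsup U(\tau g(s))\leq1/2$. Now let $\tau\to1$.
\end{proof}

To locate extreme points on the boundary of $K(B,C)$ we need a simple monotonicity principle.

\begin{lemma}\label{lem:monotone}
Let $v$ be continuous on $|\Im s|\leq L$ and harmonic inside. Suppose that $v$ is even and $2d$-periodic in $\Re s$, and that it is nonincreasing for $0\leq\Re s\leq d$ on both boundary lines. Then $v(s)\leq v(0)$ for all real $s$.
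\end{lemma}

\begin{proof}
For $0\leq a\leq d$, the function $v(s-a)-v(s+a)$ vanishes on the vertical sides of the rectangle $0\leq\Re s\leq d$, $|\Im s|\leq L$, and is nonnegative on its horizontal sides. So it is nonnegative at $s=a$; that is, $v(2a)\leq v(0)$.
\end{proof}

We write $|K|$ for the area of $K$ and $R$ for its circumradius. In the rational case,
\begin{equation}\label{eq:area}
 R=\rho\sec\frac{\pi}{2m},\qquad |K|=2m\rho^2\tan\frac\pi{2m}.
\end{equation}

\begin{prop}\label{prop:M}
If $\phi/\pi$ is irrational or $m$ is odd, then $\cM(B,C)\leq R\sqrt{BC}$, with equality when $B=C$. If $m$ is even, then
\[
 \cM(B,C)<\sqrt{|K|/\pi}\,\sqrt{BC},
\]
and the ratio of the two sides tends to $1$ as $B/C\to\infty$.
\end{prop}

\begin{proof}
For $B>C$, the maximum principle gives $\log|\zeta|\leq U\log(RB)+(1-U)\log(RC)$ on $\Omega$. So $K(B,C)$ always lies in the disc $|\zeta|\leq R\sqrt{BC}$. In the irrational case $R\in K$. In the rational case the vertices of $K$ have arguments in $(k/2+\Z)h$. For odd $m$ this set contains $0$ or $\pi/2=mh/2$, according as $k$ is even or odd. The first assertion follows.

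Let $m$ be even, so that $k$ is odd. The outer normals of $K$ are then the $e^{inh}$, and $K$ is invariant under multiplication by $i$. Hence $\cM(B,C)$ is the maximum of $\Re\zeta$ on $K(B,C)$. For $B=C$ it equals $\rho B$, and $\pi\rho^2<|K|$. We may therefore assume that $B>C$.

Normalize $\Phi$ by $\Phi(e^L)=\rho B$. Since $\Phi$ is unique up to rotations of the annulus and preserves the cyclic order on the boundary,
\[
 \Phi(\overline\xi)=\overline{\Phi(\xi)},\qquad \Phi(e^{ih}\xi)=e^{ih}\Phi(\xi).
\]
It follows that $\Phi$ sends each radial segment with argument in $(h/2)\Z$ into the ray with the same argument. Put $\Phi_\pm(\theta)=\Phi(e^{\pm L+i\theta})$. As $\theta$ runs from $(n-\frac12)h$ to $(n+\frac12)h$, the points $\Phi_+(\theta)$ and $\Phi_-(\theta)$ traverse counterclockwise the sides of $BK$ and $CK$ with normal $e^{inh}$. On this interval $\dd\Phi_-=ie^{inh}|\mathrm d\Phi_-|$ and $\Re(\overline{\Phi_+}e^{inh})=\rho B$. Consequently,
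\[
 \frac12\Im\int_0^{2\pi}\overline{\Phi_+}\dd\Phi_-=\frac12\rho B\cdot\operatorname{length}\partial(CK)=BC|K|.
\]
Now expand $\Phi(\xi)=\sum_{l\in\Z}\varphi_l\xi^l$. Parseval's formula applies to the integral, since $\Phi_+$ is continuous and $\Phi_-$ has bounded variation. The factors $e^{lL}$ and $e^{-lL}$ cancel, so the left side equals $\pi\sum l|\varphi_l|^2$. This is the area enclosed by $\Phi(\{|\xi|=1\})$. We have proved that
\begin{equation}\label{eq:corearea}
 |K(B,C)|=BC|K|.
\end{equation}

Apply Lemma~\ref{lem:monotone} to $\Re\Phi(e^{is})$ with $d=\pi$, and to $-\log|\Phi(e^{is})|$ with $d=h/2$. The result is
\[
 \cM(B,C)=\Phi(1)=\min_{|\xi|=1}|\Phi(\xi)|.
\]
Thus $K(B,C)$ contains the disc $|\zeta|\leq\cM(B,C)$, and \eqref{eq:corearea} gives $\pi\cM(B,C)^2\leq BC|K|$. Equality would force $|\Phi|$ to be constant on the unit circle. By reflection, $|\Phi_+\Phi_-|$ would then be constant, whereas it equals $\rho^2BC$ at $\theta=0$ and $R^2BC$ at $\theta=h/2$.

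Finally, let $B/C\to\infty$. Then $L\to\infty$, because $\Omega$ contains the annulus $RC<|\zeta|<\rho B$. On the boundary of the strip $|\Im s|<L$, and hence inside it, the bounded harmonic function $\log|\Phi(e^{is})|$ is within $\log(R/\rho)$ of an affine function of $\Im s$. By the interior gradient estimate, its derivative along the real axis is $O(1/L)$. So $\max|\Phi|/\min|\Phi|\to1$ on the unit circle. Since \eqref{eq:corearea} gives $BC|K|\leq\pi\max_{|\xi|=1}|\Phi|^2$, the last assertion follows.
\end{proof}

\section{Extremal sequences and proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now show that nothing has been lost so far.

\begin{theorem}\label{thm:BC}
For $B_0,C_0>0$, the supremum of $A$ over all admissible sequences with $B\leq B_0$ and $C\leq C_0$ is $\cM(B_0,C_0)$.
\end{theorem}

The examples consist of a main term of size $\alpha^n$ and corrections that are $o(\alpha^n)$. Each correction is visible in only one of the two transforms. This is possible because, for $j\in J$, the number $\lambda_j=\beta e^{ij\phi}-1$ satisfies
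\begin{equation}\label{eq:lambda}
 |\lambda_j|<\alpha,\qquad|1-\lambda_j|<\beta ;
\end{equation}
both inequalities are equivalent to $\beta\cos j\phi>1$. The next lemma selects the corrections, and the one after it lets their amplitudes vary slowly with $n$.

\begin{lemma}\label{lem:select}
For each $\varepsilon>0$ there are a finite set $J_0\subset J$ and continuous functions $\gamma_j\colon K\to\mathbb C$ such that
\[
 \Bigl|\Re\Bigl(\zeta e^{iu}+\sum_{j\in J_0}\gamma_j(\zeta)e^{iju}\Bigr)\Bigr|\leq1+\varepsilon\qquad(\zeta\in K,\ u\in\T_\phi).
\]
\end{lemma}

\begin{proof}
For a single point $\zeta=2\widehat f(1)$ with $f\in\cF$, there are constants $\gamma_j$ that give the bound $1+\varepsilon/2$. They come from the finite Fourier expansion of $f$ in the rational case, and from a Fej\'er mean of high order in the irrational case. The same constants give the bound $1+\varepsilon$ near $\zeta$. Since the condition is convex in $(\gamma_j)$, a finite partition of unity on $K$ finishes the proof.
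\end{proof}

For a finite sum $g(s)=\sum_\omega g_\omega e^{i\omega s}$ with real frequencies, and for $\lambda\in\mathbb C$, put
\[
 e_n(g,\lambda)=\lambda^n\sum_\omega g_\omega\frac{\Gamma(n+1+i\omega)}{n!}=\lambda^n\bigl(g(\log n)+o(1)\bigr).
\]

\begin{lemma}\label{lem:blocks}
Let $\mu=1+\lambda$. Then
\[
 \sum_{\ell=0}^n\binom n\ell e_\ell(g,\lambda)=\begin{cases}
 o(\beta^n)&\text{if }|\mu|<\beta,\\
 \mu^ng\bigl(\log n+\Log(1-1/\mu)\bigr)+o(\beta^n)&\text{if }|\mu|=\beta.
 \end{cases}
\]
\end{lemma}

\begin{proof}
We may take $g(s)=e^{i\omega s}$. The ordinary generating function of $e_n(g,\lambda)$ is $S(\xi)=\Gamma(1+i\omega)(1-\lambda\xi)^{-1-i\omega}$, so that of its transform is
\[
 \frac1{1-\xi}S\Bigl(\frac\xi{1-\xi}\Bigr)=(1-\xi)^{i\omega}\,\Gamma(1+i\omega)(1-\mu\xi)^{-1-i\omega}.
\]
The transform therefore equals $\sum_{\ell\leq n}t_\ell e_{n-\ell}(g,\mu)$, where $(1-\xi)^{i\omega}=\sum t_\ell\xi^\ell$. We have $e_n(g,\mu)=O(\beta^n)$ and $\sum|t_\ell|\beta^{-\ell}<\infty$. For fixed $\ell$, the term $e_{n-\ell}(g,\mu)$ is $o(\beta^n)$ if $|\mu|<\beta$, and is asymptotic to $\mu^{n-\ell}n^{i\omega}$ if $|\mu|=\beta$. Dominated convergence gives the result.
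\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BC}]
By Lemma~\ref{lem:sector}, Lemma~\ref{lem:edge} and \eqref{eq:boundary}, the function $\Psi(e^s)$ satisfies the hypotheses of Lemma~\ref{lem:strip} with the constants $B_0$ and $C_0$. So the cluster values of $\Psi(n)$ lie in $K(B_0,C_0)$, and Lemma~\ref{lem:saddle} gives $A\leq\cM(B_0,C_0)$.

For the converse we may assume that $B_0\geq C_0$. Fix $\varepsilon>0$. There is a periodic trigonometric polynomial $g$ such that
\begin{equation}\label{eq:g}
\begin{gathered}
 g(\mathbb R+i\delta)\subset B_0K,\qquad g(\mathbb R-i\delta)\subset C_0K,\\
 \max_{\mathbb R}\max\{|\Re g|,|\Im g|\}\geq\cM(B_0,C_0)-\varepsilon .
\end{gathered}
\end{equation}
Indeed, if $B_0=C_0$, take a suitable constant. Otherwise let $\Phi$ be the conformal map for $(B_0,C_0)$, and take a Fej\'er mean of high order of the periodic function $\Phi(e^{-iLs/\delta})$. Such a mean is an average of real translates, so the inclusions follow from convexity.

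For real $s$, set
\[
 \zeta_+(s)=g(s+\log p+i\delta)/B_0,\qquad \zeta_-(s)=\overline{g(s+\log p-i\delta)}/C_0 .
\]
These are continuous periodic functions with values in $K$. Take $J_0$ and $\gamma_j$ from Lemma~\ref{lem:select}. By the Weierstrass theorem there are trigonometric polynomials $P_j^\pm$ with
\[
 \sum_{j\in J_0}\sup_{\mathbb R}|P_j^\pm-\gamma_j\circ\zeta_\pm|\leq\varepsilon .
\]
Put $g_j^\pm(s)=P_j^\pm\bigl(s-\Log(1-qe^{-ij\phi})\bigr)$ and
\[
 a_n=\Re\Bigl(e_n(g,i\alpha)+B_0\sum_{j\in J_0}e_n(g_j^+,\lambda_j)+C_0\sum_{j\in J_0}e_n(g_j^-,-\lambda_j)\Bigr).
\]
By \eqref{eq:lambda}, $x_n=\Re(i^ng(\log n))+o(1)$. Along each residue class modulo $4$, the numbers $\log n$ are dense modulo the period of $g$. Thus \eqref{eq:g} gives $A\geq\cM(B_0,C_0)-\varepsilon$.

Next, $1\pm i\alpha=\beta e^{\pm i\phi}$ and $1-qe^{\mp i\phi}=pe^{\pm i\delta}$. Applying Lemma~\ref{lem:blocks} and \eqref{eq:lambda} to $a_n$ and to $(-1)^na_n$, we obtain
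\begin{align*}
 y_n&=B_0\Re\Bigl(\zeta_+(\log n)e^{in\phi}+\sum_{j\in J_0}P_j^+(\log n)e^{ijn\phi}\Bigr)+o(1),\\
 z_n&=C_0\Re\Bigl(\zeta_-(\log n)e^{in\phi}+\sum_{j\in J_0}P_j^-(\log n)e^{ijn\phi}\Bigr)+o(1).
\end{align*}
Hence $B\leq(1+2\varepsilon)B_0$ and $C\leq(1+2\varepsilon)C_0$. Divide the sequence by $1+2\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:BC},
\[
 \kappa(\beta)=\sup_{B_0,C_0>0}\frac{\cM(B_0,C_0)}{\sqrt{B_0C_0}};
\]
sequences with $BC=0$ are covered by letting $B_0\downarrow B$ and $C_0\downarrow C$. Proposition~\ref{prop:M} and \eqref{eq:area} now give the formula for $\kappa(\beta)$, as well as the strict inequality for even $m$.

It remains to produce equality in the other two cases. There we can choose $\zeta\in K$ with $\max\{|\Re\zeta|,|\Im\zeta|\}=\kappa(\beta)$. By Lemma~\ref{lem:select} there are real trigonometric polynomials $P_\nu$, with frequencies in $J$, such that $|\Re(\zeta e^{iu})+P_\nu(u)|\leq1+1/\nu$ on $\T_\phi$. Set $P_0=0$, write $P_\nu-P_{\nu-1}=\sum_jd_{\nu,j}e^{iju}$, and consider the real sequences
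\[
 a_n^{(\nu)}=\sum_jd_{\nu,j}\bigl((\beta e^{ij\phi}-1)^n-(\tau_\nu\beta e^{ij\phi}-1)^n\bigr)\qquad(\nu\geq1).
\]
By \eqref{eq:lambda}, we can choose positive $\tau_\nu\uparrow1$ so that the associated sequences $x^{(\nu)}$ and $z^{(\nu)}$ tend to zero and are bounded by $2^{-\nu}$. Also $y_n^{(\nu)}=(1-\tau_\nu^n)(P_\nu-P_{\nu-1})(n\phi)$. Thus $a^+=\sum_\nu a^{(\nu)}$ satisfies $x_n^+,z_n^+\to0$, and summation by parts gives
\[
 y_n^+=\sum_{\nu\geq1}(\tau_{\nu+1}^n-\tau_\nu^n)P_\nu(n\phi).
\]
The weights are nonnegative. As $n\to\infty$, each tends to $0$ and their sum tends to $1$. Hence $\limsup|\Re(\zeta e^{in\phi})+y_n^+|\leq1$. Construct $a^-$ in the same way from $\overline\zeta$. Then
\[
 a_n=\Re\bigl(\zeta(i\alpha)^n\bigr)+a_n^++(-1)^na_n^-
\]
has $A=\kappa(\beta)$ and $B,C\leq1$, and \eqref{eq:MR} forces $B=C=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
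Let $\psi(j)=j^2/(j^2-1)$ and
\[
 \Pi(\phi)=\prod_{l\geq1}\Bigl(\psi\bigl(2\lfloor l\pi/\phi\rfloor+1\bigr)\,\psi\bigl(2\lceil l\pi/\phi\rceil-1\bigr)\Bigr)^{1/2}.
\]
Since $\cos((2n+1)\phi)-\cos\phi=-2\sin(n\phi)\sin((n+1)\phi)$, the positive elements of $J$ are the numbers $2\lfloor l\pi/\phi\rfloor+1$ with $l\geq1$ and $l\pi/\phi\notin\Z$. These values of $l$ contribute $\rho$ to $\Pi(\phi)$. In the rational case, Euler's product shows that the others contribute
\[
 \prod_{d\geq1}\bigl(\psi(2dm+1)\psi(2dm-1)\bigr)^{1/2}=\sqrt{\frac{2m}\pi\tan\frac\pi{2m}} .
\]
So $\kappa(\beta)=\Pi(\phi)$ unless $m$ is odd, and in that case $\kappa(\beta)=\Pi(\phi)\sqrt{h/\sin h}$.

Each factor of $\Pi$ is nondecreasing in $\phi$ and at most $\psi(4l+1)$. It follows that $\Pi$ is strictly increasing, is continuous when $\phi/\pi$ is irrational, and has a jump when $\phi/\pi$ is rational. Its limit at $0$ is $1$, and its limit at $\pi/2$ is
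\[
 \prod_{l\geq1}\psi(4l+1)=\frac{\Gamma(3/2)}{\Gamma(5/4)^2}=\frac{8\sqrt\pi}{\Gamma(1/4)^2}.
\]
Along any sequence of distinct rational multiples of $\pi$ in $(0,\pi/2)$ we have $h\to0$. Hence $\kappa$ and $\Pi$ have the same one-sided limits, which proves (2) and (3).

For $m\geq7$ we have $\sqrt{h/\sin h}<1.018$. Thus $1<\kappa(\beta)<1.079\cdot1.018<1.1$ unless $\phi$ is $\pi/3$, $\pi/5$ or $2\pi/5$. Using $\rho=W_k(1)/|W_k(e^{ih})|$ with $W_1=1$ and $W_2=\xi+1$, we find that $\kappa$ takes at these three angles the values $2/\sqrt3$, $\sec(\pi/10)$ and $\sec^2(\pi/10)=2-2/\sqrt5$. Since $\sec(2\pi/5)=1+\sqrt5$, this proves (1).
\end{proof}

\end{document}
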